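\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}

\title{Bounding $\chi$ away from $\Delta+1$ towards $\omega$\\ by counting colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A 1998 theorem of Reed states that, for some absolute constant $\epsilon>0$, the bound $\chi\leq\lceil(1-\epsilon)(\Delta+1)+\epsilon\omega\rceil$ holds for all graphs. We prove this with $\epsilon=1/96$ by a single induction that counts colourings. The proof has no structural case analysis, and it uses no tools beyond greedy colouring, averaging, and the nonnegativity of a square. An appendix shows that the same argument gives a local version for list colouring.
\end{abstract}

\section{Introduction}

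The chromatic number $\chi$ of a graph is at least its clique number $\omega$, and greedy colouring shows that it is at most $\Delta+1$, where $\Delta$ is the maximum degree. Reed conjectured that, up to rounding, $\chi$ always lies in the lower half of this range:

\begin{conjecture}[\cite{reed}]
For all graphs, $\chi\leq\lceil\frac12(\Delta+1+\omega)\rceil$.
\end{conjecture}

In the same paper he showed that some fixed fraction of the range can be excluded:

\begin{theorem}[\cite{reed}]\label{thm:main}
There is a constant $\epsilon>0$ such that, for all graphs,
$$\chi\leq\lceil(1-\epsilon)(\Delta+1)+\epsilon\omega\rceil.$$
\end{theorem}

King and Reed \cite{kingreed} found a shorter proof. They reduce to the case $\omega\leq\frac23(\Delta+1)$ using King's theorem on stable sets that meet every maximum clique \cite{king}. They then treat dense neighbourhoods with a list colouring theorem of Erd\H{o}s, Rubin and Taylor \cite{ert}, sparse neighbourhoods with the Lov\'asz Local Lemma and Talagrand's Inequality, and small $\Delta$ with Brooks' Theorem. Refinements of this scheme give better constants for large $\Delta$ \cite{bpp,dp,hjk}. Very recently, Murff and Arsiwalla \cite{ma} obtained $\epsilon=1/4$ for all graphs by a deterministic argument. They apply Brooks' Theorem within an extremal vertex partition, build a tree of colourings by exchanging vertices, and find a large clique by comparing colourings across the tree.

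In this note we prove Theorem \ref{thm:main} from first principles. Our constant, $\epsilon=1/96$, is weaker than that of \cite{ma}, but we need none of the tools or constructions just listed. The point is that a stronger statement is easy to prove by induction:

\begin{theorem}\label{thm:count}
Let $G$ be a graph and let $k$ be an integer with
$$k\geq\tfrac{23}{24}(\Delta+1)+\tfrac1{24}\omega+3.$$
Then for every vertex $v$, the graph $G$ has at least four times as many proper $k$-colourings as $G-v$. In particular, it has at least $4^{|V(G)|}$ of them.
\end{theorem}

This kind of induction is due to Rosenfeld \cite{rosenfeld}. It was applied to graphs with very sparse neighbourhoods by Hurley and Pirot \cite{hp}, and to triangle-free graphs by Bernshteyn, Brazelton, Cao and Kang \cite{bbck}. Our method is closest to that of \cite{hp}. From there we take the idea of resampling neighbours of $v$ in a uniformly random colouring of $G-v$, with the induction hypothesis ensuring that they rarely have few colours to choose from. The use of an antimatching in $N(v)$ follows \cite{reed,kingreed}. The observation that two nonadjacent vertices either can share a colour or have many colours between them goes back to \cite{ert}. What we add is Lemma \ref{lem:pair}, an averaged form of that observation which lets the induction proceed however dense the neighbourhood is.

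\section{A sketch of the proof}

Colour $G-v$ uniformly at random. Theorem \ref{thm:count} says that on average at least four colours are left for $v$. Suppose not, and uncolour two nonadjacent neighbours $u$ and $w$ of $v$. On average $v$ now has fewer than six colours to choose from, while by induction $u$ and $w$ have at least four each. Since $4+4>6$, the choices for $u$ and $w$ cannot form disjoint subsets of the choices for $v$. So when we recolour $u$ and $w$, there is a constant probability that one of them repeats a colour in $N(v)$. We make this precise in Section \ref{sec:pair}.

There are at least $\frac12(d(v)+1-\omega)$ disjoint nonadjacent pairs in $N(v)$. In Section \ref{sec:nbhd} we add up their contributions and find that four colours are left for $v$ after all. In Section \ref{sec:end} we absorb the additive constant of Theorem \ref{thm:count} into $\epsilon$.

\section{Dealing with two nonadjacent neighbours}\label{sec:pair}

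Fix $k$. A \emph{colouring} is a proper colouring with colours from $\{1,\ldots,k\}$, and $Z(G)$ is the number of colourings of $G$. The graph with no vertices has one colouring. In a colouring of part of $G$, a colour is \emph{available} at a vertex if it appears on no neighbour of that vertex. Whenever $Z(G-v)>0$ we put
$$r(G,v)=\frac{Z(G)}{Z(G-v)}.$$
A colouring of $G-v$ has one extension to $G$ for each colour available at $v$. Hence $r(G,v)$ is the expected number of colours available at $v$ in a uniformly random colouring of $G-v$.

Given a colouring of $G-v$, call a neighbour of $v$ \emph{lonely} if no other neighbour of $v$ has the same colour.

\begin{lemma}\label{lem:pair}
Let $u$ and $w$ be distinct nonadjacent neighbours of a vertex $v$, and suppose $Z(G-v)>0$. Let $Y$ be the number of lonely vertices in $\{u,w\}$ in a uniformly random colouring of $G-v$. Then
$$\E(Y)\leq\frac{r(G,v)+8}{9}+\frac1{r(G-v,u)}+\frac1{r(G-v,w)}.$$
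\end{lemma}

\begin{proof}
Let $\psi$ be the restriction of the random colouring to $G-\{u,v,w\}$. Let $A$, $U$ and $W$ be the sets of colours available under $\psi$ at $v$, $u$ and $w$ respectively. Since $u$ and $w$ are nonadjacent, given $\psi$ their colours are independent and uniform on the nonempty sets $U$ and $W$. Write $p_c$ and $q_c$ for the probabilities, given $\psi$, that $u$ and $w$ respectively have colour $c$. Thus $\sum_c p_c=\sum_c q_c=1$, while $\sum_c p_c^2=1/|U|$ and $\sum_c q_c^2=1/|W|$.

The variable $Y$ counts the colours of $A$ that appear on exactly one of $u$ and $w$. Expanding $(p+q-\frac13)^2\geq0$ gives $p+q-2pq\leq\frac19+\frac13(p+q)+p^2+q^2$, so
\begin{equation}\label{eq:pair}
\E(Y\mid\psi)=\sum_{c\in A}(p_c+q_c-2p_cq_c)\leq\frac{|A|}9+\frac23+\frac1{|U|}+\frac1{|W|}.
\end{equation}

We now average over $\psi$. Colouring $u$ and $w$ makes at most two more colours unavailable at $v$, so $\E(|A|)\leq r(G,v)+2$. Next, group the colourings of $G-v$ by their restriction to $G-v-u$. Within a group the set $U$ is fixed and there are exactly $|U|$ colourings, so the values of $1/|U|$ sum to $1$. There are at most $Z(G-v-u)$ groups, and therefore
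$$\E\left(\frac1{|U|}\right)\leq\frac{Z(G-v-u)}{Z(G-v)}=\frac1{r(G-v,u)}.$$
Likewise $\E(1/|W|)\leq1/r(G-v,w)$. Taking expectations in \eqref{eq:pair} gives the lemma.
\end{proof}

\section{Dealing with the whole neighbourhood}\label{sec:nbhd}

An \emph{antimatching} is a set of disjoint pairs of nonadjacent vertices. We apply Lemma \ref{lem:pair} to each pair of an antimatching in $N(v)$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
We use induction on $|V(G)|$. If $G$ has one vertex then $Z(G)=k\geq4$. Now let $v$ be a vertex of a larger graph $G$. Deleting $v$ increases neither $\Delta$ nor $\omega$, so by induction $Z(G-v)\geq4^{|V(G)|-1}$ and $r(G-v,u)\geq4$ for every $u\neq v$. It remains to show that $r(G,v)\geq4$, so suppose that $r(G,v)<4$.

Let $d$ be the degree of $v$ and let $M$ be a maximal antimatching in $N(v)$. The $d-2|M|$ unpaired neighbours form a clique together with $v$, so $|M|\geq\frac12(d+1-\omega)$.

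Colour $G-v$ uniformly at random and let $X$ be the number of lonely neighbours of $v$. By Lemma \ref{lem:pair}, the expected number of lonely vertices in each pair of $M$ is at most
$$\frac{4+8}9+\frac14+\frac14=2-\frac16.$$
Hence $\E(X)\leq d-|M|/6$. Each neighbour that is not lonely shares its colour with another, so at most $X+\frac12(d-X)=\frac12(d+X)$ colours are unavailable at $v$. It follows that
\begin{equation}\label{eq:sum}
r(G,v)\geq k-\frac{d+\E(X)}2\geq k-d+\frac{|M|}{12}\geq k+1-\frac{23}{24}(d+1)-\frac{\omega}{24}\geq4,
\end{equation}
a contradiction.
\end{proof}

\section{Putting the pieces together}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\epsilon=1/96$ and $t=\Delta+1-\omega$. We must colour the graph with $k=\lceil\Delta+1-t/96\rceil$ colours. If $t<96$ then $k\geq\Delta+1$, and we colour greedily. If $t\geq96$ then
$$k\geq\Delta+1-\frac t{24}+\frac t{32}\geq\frac{23}{24}(\Delta+1)+\frac{\omega}{24}+3,$$
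and Theorem \ref{thm:count} provides a colouring.
\end{proof}

\appendix

\section{Extending the result to local lists}

The proof of Theorem \ref{thm:main} does not depend on this appendix. Here we record a stronger result that the same argument gives. Write $\omega(v)$ for the size of a largest clique containing $v$.

\begin{theorem}\label{thm:list}
Suppose each vertex $v$ of a graph $G$ has a finite list $L(v)$ of colours with
$$|L(v)|\geq\tfrac{95}{96}(d(v)+1)+\tfrac1{96}\omega(v).$$
Then $G$ has a proper colouring from these lists.
\end{theorem}

Kelly and Postle \cite{kp} proved such a statement with $\epsilon=1/330$ in place of $1/96$, under the further assumptions that $\Delta$ is large and that $|L(v)|\geq\omega(v)+\log^{10}\Delta$ for every $v$.

\begin{proof}
Let a colouring now mean a proper colouring from the lists. Call a colour available at $x$ if it lies in $L(x)$ and appears on no neighbour of $x$. Call a neighbour of $v$ lonely if its colour lies in $L(v)$ and appears on no other neighbour of $v$. With these definitions, Lemma \ref{lem:pair} and its proof hold word for word.

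Suppose first that every vertex satisfies
\begin{equation}\label{eq:list}
|L(v)|\geq\tfrac{23}{24}(d(v)+1)+\tfrac1{24}\omega(v)+3.
\end{equation}
This condition passes to induced subgraphs, so we can run the induction of Section \ref{sec:nbhd}. The clique found there contains $v$, so $|M|\geq\frac12(d+1-\omega(v))$. Each unavailable colour of $L(v)$ appears either on one lonely neighbour or on at least two neighbours that are not lonely, so there are still at most $\frac12(d+X)$ such colours. Thus \eqref{eq:sum} holds with $|L(v)|$ and $\omega(v)$ in place of $k$ and $\omega$, and $G$ has a colouring.

In general, let $S$ be the set of vertices with $d(v)+1-\omega(v)\geq96$. By the calculation in Section \ref{sec:end}, these vertices satisfy \eqref{eq:list} in $G$, and hence in $G[S]$. So $G[S]$ has a colouring. Every vertex outside $S$ has $|L(v)|>d(v)$, so this colouring extends greedily to $G$.
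\end{proof}

\end{document}
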